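\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounded Dyck Edit Distance in Strongly Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dyck edit distance of a string of parentheses is the least number of insertions, deletions, and substitutions that make it well-formed. For strings of length $n$ and distance at most $k$, a sequence of algorithms has reduced the running time from $\Oh(n+k^{16})$ to $\Oh(n+k^3\log^2 k)$. Combinatorial algorithms cannot beat the exponent~3 without a breakthrough for clique detection. Fast matrix multiplication is known to beat cubic time as a function of $n$, but no such result was known as a function of $k$.

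We give a deterministic algorithm with running time $\Oh(n+k^{2.981})$, for any number of types of parentheses. This improves on the cubic bound of [di Gravina '26] by a polynomial factor. The same running time holds if substitutions are not allowed.

The obstacle is that the relevant part of the dynamic programming table may have $k^2$ rows and columns, which is too large for matrix multiplication. We show that it suffices to consider splits whose cost does not decrease when both ends of the interval move outwards. These splits either can be enumerated, or lie in few rows and columns, or are concentrated in dense tiles. The last two kinds reduce to monotone min-plus products.
\end{abstract}

\section{Introduction}

Inputs to error correction problems are usually almost correct. For an input of length $n$ with at most $k$ errors, one therefore aims at a running time of $\Oh(n+k^c)$, and the question is how small the exponent $c$ can be. For the edit distance of two strings, Landau and Vishkin~\cite{LV} achieve $c=2$. In this paper we study the same question for strings of parentheses.

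\paragraph{Dyck Edit Distance}
Consider an alphabet of opening and closing parentheses of several types. A \emph{Dyck word} is a string that can be made empty by repeatedly removing an opening parenthesis together with a directly following closing parenthesis of the same type. The \emph{Dyck edit distance} $\ed(S)$ is the least number of insertions, deletions, and substitutions that turn $S$ into a Dyck word. It models the repair of nested documents such as XML files or source code.

Dynamic programming over all intervals computes $\ed(S)$ in time $\Oh(n^3)$~\cite{AP}. Abboud, Backurs, and Vassilevska Williams~\cite{ABV} showed that a combinatorial $\Oh(n^{3-\eps})$ algorithm would yield polynomially faster combinatorial algorithms for clique detection. With fast matrix multiplication, Bringmann, Grandoni, Saha, and Vassilevska Williams~\cite{BGSV} obtained a strongly subcubic running time. This was later improved to $n^{(3+\omega)/2+o(1)}$~\cite{CDXZ,JPSX}, where $\omega$ is the exponent of matrix multiplication.

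\paragraph{Bounded Distance}
In the \emph{bounded} problem we are given $S$ and $k$ and have to compute $\min\{\ed(S),k+1\}$. Backurs and Onak~\cite{BO} solved it in time $\Oh(n+k^{16})$. Fried, Golan, Kociumaka, Kopelowitz, Porat, and Starikovskaya~\cite{FGKKPS} reduced this to $\Oh(n+k^5)$, and to $\Oh(n+k^{4.545})$ with fast matrix multiplication; see also~\cite{Durr}. Very recently, di Gravina~\cite{dG} gave a combinatorial algorithm with running time $\Oh(n+k^3\log^2k)$. Since one may choose $k=n$, the lower bound of~\cite{ABV} shows that this exponent is conditionally optimal for combinatorial algorithms. This leaves the question whether the cubic barrier can be broken for the bounded problem, as it was for the unbounded one.

\subsection{Our Results}

We answer this question affirmatively.

\begin{thm}\label{thm:main}
Given a string $S$ of $n$ parentheses and an integer $k$, the value $\min\{\ed(S),k+1\}$ can be computed deterministically in time $\Oh(n+k^{2.981})$.

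More precisely, for any constant $0<\gamma\le 2/5$ with $\gamma<(3-\omega)/2$, it can be computed in time $\Oh(n)+\tOh(k^{3-\delta})$, where $\delta:=\gamma^2/(4+3\gamma)$.
\end{thm}

The first statement follows from the second with $\omega<2.3714$~\cite{ADVXXZ} and $\gamma=0.314$. The recently announced bound $\omega\le 9/4$~\cite{OpenAI} gives the exponent $2.973$. Theorem~\ref{thm:main} improves polynomially on all of the above running times whenever $n^{1/3+\eps}\le k\le n^{0.88}$. The threshold need not be known: starting with $k=\lceil n^{1/2.981}\rceil$ and doubling it computes $\ed(S)$ in time $\Oh(n+\ed(S)^{2.981})$.

\paragraph{Deletions Only}
A common variant asks for the least number of deletions that turn $S$ into a Dyck word. A short reduction extends our result to this variant.

\begin{cor}\label{cor:del}
The bounds of Theorem~\ref{thm:main} also hold if only deletions are allowed.
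\end{cor}

\subsection{Technical Contribution}

Let $D(i,j)$ be the distance of the substring between positions $i$ and $j$. The expensive operation of the dynamic program is the \emph{split} $D(i,j)=D(i,m)+D(m,j)$. It suffices to consider $\Oh(k)$ split positions $m$, which we call pivots~\cite{FGKKPS}. For each pivot, the functions $D(\cdot,m)$ and $D(m,\cdot)$ are described by $\Oh(k)$ local minima, which we call corners. This gives $\Oh(k^3)$ triples $(i,m,j)$. However, different pivots have their corners in different places, so these triples do not form a product of $\Oh(k)\times\Oh(k)$ matrices.

We use that a split is needed only if $D(i-\ell,j+\ell)\ge D(i,j)$ as long as the added symbols are opening on the left and closing on the right. After a normalization, $D(i-\ell,m)$ and $D(m,j+\ell)$ both grow in $\ell$ at rates between 0 and 2, and the condition says that the two rates sum to at least~2. This leaves three cases.
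\begin{enumerate}
\item The condition applies only to small $\ell$. Then $i$ or $j$ lies in a fixed set of slightly more than $k$ positions, and we treat these positions by large min-plus products.
\item One rate is close to 2. A function that grows at almost the maximal rate has few local minima, so we can enumerate these triples.
\item Neither rate is close to 2. Then both are bounded away from 0, so the triples cluster in tiles. We treat the tiles by small min-plus products.
\end{enumerate}

A second cubic cost comes from propagating the values of the splits through the table. We use the method of Landau and Vishkin for this task. With a heavy path decomposition, which appears only in the analysis, we prove that it expands $\tOh(k^{8/3})$ cells in total.

\subsection{Related Work}

The closest earlier results are~\cite{FGKKPS} and~\cite{dG}. We take the initial cancellation from~\cite{BO}, and the restriction to pivots and the use of the Landau--Vishkin method along long runs from~\cite{FGKKPS}. The algorithm of~\cite{dG} works with threshold frontiers and splits at pivots. We do not use its results, but we claim no novelty for the reduction to $\Oh(k^3)$ triples. Subtracting unavoidable costs, so that a long row of the table is described by few thresholds, is a technique of Hirschberg~\cite{Hir} for longest common subsequence and of Bringmann and K\"unnemann~\cite{BK} for edit distance. Evaluating splits in blocks by matrix products goes back to Valiant~\cite{Val} and, for min-plus products, to~\cite{BGSV}. The bucketing in Section~\ref{sec:shallow} follows Matou\v{s}ek's algorithm for dominance products~\cite{Mat}. For the weighted problem see~\cite{DGHKS}, and for approximation algorithms see~\cite{Saha,DKS}.

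\subsection{Organization}

Section~\ref{sec:prelim} collects basic properties of the distance. In Section~\ref{sec:framework} we describe the algorithm and reduce Theorem~\ref{thm:main} to three lemmas. These are proven in Sections~\ref{sec:box}, \ref{sec:frontier}, and~\ref{sec:seeds}. Section~\ref{sec:del} contains the proof of Corollary~\ref{cor:del}.

\section{Preliminaries}\label{sec:prelim}

We work on the word RAM and assume that types are polynomially bounded integers. The notation $\tOh$ hides factors polylogarithmic in $k$. We may assume that $k$ exceeds any fixed constant. All intervals are intervals of integers.

We call opening and closing parentheses \emph{openers} and \emph{closers}. For $0\le i\le j\le n$ we write $S[i..j)=S[i]\cdots S[j-1]$ and $D(i,j):=\ed(S[i..j))$. The \emph{height} $H(i)$ is the number of openers minus the number of closers in $S[0..i)$. Reversing a string and exchanging openers with closers preserves its distance. Hence every statement below has a symmetric version, which we use without further proof.

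\paragraph{Alignments}
An \emph{alignment} of a string is a set of disjoint, non-crossing pairs of its symbols. A pair costs 0 if it is a \emph{match}, i.e., an opener and a later closer of the same type. It costs 2 if it consists of a closer and a later opener, and 1 otherwise. Each unpaired symbol costs~1. It is well known that $\ed(S)$ is the least cost of an alignment; see, e.g.,~\cite{FGKKPS}. Some optimal alignment has no pair of cost~2. Clearly $D(i,j)\le D(i,m)+D(m,j)$ for $i\le m\le j$, and moving one endpoint by one changes $D$ by at most one.

\begin{fact}\label{fac:cancel}
Removing a match of two adjacent symbols does not change the distance. Consequently, $|\ed(UQV)-\ed(UV)|\le\ed(Q)$ for all strings $U,Q,V$.
\end{fact}
\begin{proof}
Let $ab$ be the match. Inserting it clearly does not increase the distance. Conversely, consider an alignment in which $a$ and $b$ are not paired with each other. If neither is in a match, we remove them and leave their partners unpaired. Otherwise, by symmetry, $a$ is matched to a closer $a'$ behind $b$. If $b$ is unpaired, we leave $a'$ unpaired. If $b$ is paired with some $b'$, then this pair costs at least 1, the symbol $b'$ lies between $b$ and $a'$, and we pair $b'$ with $a'$ at cost at most~1. In no case does the cost increase. For the second statement, edit $Q$ into a Dyck word and then remove it.
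\end{proof}

\paragraph{Min-Plus Products}
The min-plus product of matrices $A,B$ has entries $\min_m(A(i,m)+B(m,j))$. Our only use of fast matrix multiplication is the following deterministic version of a result of Chi, Duan, Xie, and Zhang~\cite{CDXZ}.

\begin{thm}[Jin, Park, Saha, and Xu~\cite{JPSX}]\label{thm:minplus}
Let $A,B$ be $N\times N$ matrices with non-negative integer entries bounded by $\Oh(N)$, where each row of $B$ is non-decreasing. Their min-plus product can be computed deterministically in time $N^{(3+\omega)/2+o(1)}$.
\end{thm}

By our choice of $\gamma$, this running time is $\Oh(N^{3-\gamma})$.

\subsection{Normalized Distances}

We define $\Psi(i,j):=2D(i,j)-H(i)-H(j)$. In these terms a split reads
\begin{equation}\label{eq:split}
\Psi(i,j)\le\Psi(i,m)+\Psi(m,j)+2H(m).
\end{equation}

\begin{fact}\label{fac:psi}
The following statements hold whenever their terms are defined.
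\begin{enumerate}
\item[(1)] $\Psi(i,j)\ge-2H(m)$ for all $m\in[i,j]$. In particular, $H(i)$ and $H(j)$ exceed the minimal height on $[i,j]$ by at most $2D(i,j)$. If $D(i,j)\le k$, then $\Psi(i,j)+2H(i)$ and $\Psi(i,j)+2H(j)$ lie in $[0,4k]$.
\item[(2)] $0\le\Psi(i-2,j)-\Psi(i,j)\le4$ and $|\Psi(i-1,j)-\Psi(i,j)|\le3$.
\item[(3)] If $i<j$ and $S[i-1]$ is an opener, then $D(i-1,j-1)\le D(i,j)+1$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Give charge $+1$ to the closers in $S[i..m)$ and the openers in $S[m..j)$, and charge $-1$ to the other symbols of $S[i..j)$. The total charge is $H(i)+H(j)-2H(m)$. A match has charge at most 0. Any other pair, and any unpaired symbol, has charge at most twice its cost.

(2) The upper bound follows by aligning the two new symbols separately, and the second inequality is immediate. For the lower bound we have to show $\ed(abU)\ge\ed(U)+c-1$, where $c$ is the number of closers among the symbols $a,b$. Take an optimal alignment of $abU$ without pairs of cost~2 and remove $a$ and $b$. If neither has a partner in $U$, we save at least $c-1$. If exactly one has a partner in $U$, we leave this partner unpaired and save the cost of its pair, which is at least $c-1$. Otherwise, we pair the partner $b'$ of $b$ with the partner $a'$ of $a$. The pair $bb'$ costs at least 1 if $b$ is a closer. The pair $b'a'$ costs at most one more than $aa'$, and it costs no more than $aa'$ if $a$ is a closer, since then $a'$ is a closer. Again we save at least $c-1$.

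(3) Remove $S[j-1]$ from an optimal alignment, and pair its partner, if any, with $S[i-1]$.
\end{proof}

We refer to (2) as \emph{monotonicity}. It says that $\Psi$ grows with the interval as long as both endpoints keep their parity. If $S[i-2..i)$ consists of two openers, then
\begin{equation}\label{eq:step}
\Psi(i-2,j)-\Psi(i,j)=2\big(D(i-2,j)-D(i,j)\big)+2,
\end{equation}
so that $|D(i-2,j)-D(i,j)|\le1$. If it consists of two closers, then $D(i-2,j)=D(i,j)+1$.

\subsection{Preprocessing}

We first enclose $S$ in a match of a new type. This does not change the distance: if an alignment does not pair the two new symbols with each other, we can remove them and leave their partners unpaired. Next we exhaustively remove adjacent matches with a stack. If nothing remains, the distance is~0. Otherwise $S$ begins with an opener and ends with a closer, and we keep writing $n$ for its length. There are \emph{valleys} $v_0,\dots,v_z$ and \emph{peaks} $\pi_1,\dots,\pi_z$ with
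\[
0=v_0<\pi_1<v_1<\dots<\pi_z<v_z=n
\]
such that $S[v_{p-1}..\pi_p)$ consists of openers and $S[\pi_p..v_p)$ consists of closers. These two \emph{slopes} form \emph{hill} $p$. The two symbols at a peak have different types, so no alignment has both of them in matches. Hence we can reject if $z>2k$.

Finally, we build a longest common extension data structure for $S$ and its mirror image~\cite{FFM,BF}. Given $i,j$, it returns in constant time the largest $\ell$ such that $S[i-1-t]$ matches $S[j+t]$ for all $0\le t<\ell$. All of this takes time $\Oh(n)$.

\section{Framework}\label{sec:framework}

We divide the relevant part of the table into $\Oh(k^2)$ boxes, one for each pair of hills. Only the outer rows and columns of a box are stored.

\paragraph{Boxes and Pivots}
For hills $p,q$ we set
\[
X_p:=[v_{p-1}-1,\pi_p],\qquad X_p^\circ:=[v_{p-1}+1,\pi_p],\qquad
Y_q:=[\pi_q,v_q+1],\qquad Y_q^\circ:=[\pi_q,v_q-1],
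\]
where here and below we omit the positions $-1$ and $n+1$. For $p\le q$, \emph{box} $(p,q)$ is the set $X_p\times Y_q$. Its elements are \emph{cells}, and the \emph{value} of cell $(i,j)$ is $D(i,j)$. The \emph{pivots} of valley $v_u$ are $v_u-1$, $v_u$, and $v_u+1$. Pivots of different valleys are considered distinct. The pivots of box $(p,q)$ are those of the valleys $v_p,\dots,v_{q-1}$.

\begin{lem}\label{lem:rec}
Every cell $(i,j)$ of a box with $i<j$ satisfies at least one of the following.
\begin{description}
\item[Split:] $D(i,j)=D(i,m)+D(m,j)$ for some pivot $m$ of the box.
\item[Peel:] $D(i,j)=D(i',j')+\ed(S[i..i')\,S[j'..j))$ for some cell $(i',j')$ of the same box with $i\le i'$, $j'\le j$, and $(i'-i)+(j-j')\in\{1,2\}$.
\end{description}
\end{lem}
\begin{proof}
The case $j=i+1$ is clear. For $j\ge i+2$, Fried et al.~\cite[Section~2]{FGKKPS} prove that $D(i,j)$ equals either $D(i+1,j-1)+\ed(S[i]S[j-1])$ or $D(i,m)+D(m,j)$, where $i<m<j$ and $m$ is within distance 1 of a valley or within distance 2 of $i$ or $j$. A pivot between $i$ and $j$ that is no pivot of the box is within distance 2 of $i$ or $j$. Thus, we obtain a split or a peel, except that $(i',j')$ might leave the box.

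By symmetry, assume $i'>\pi_p$. Then $i=\pi_p$, or $i=\pi_p-1$ and $(i',j')=(\pi_p+1,j)$. In both cases $D(i,j)=D(i,m)+D(m,j)$ for some $m\in\{\pi_p,\pi_p+1\}$ with $m<j$. If $p<q$, then as long as $m+2\le v_p$ we may replace $m$ by $m+2$, because $D(m,j)=D(m+2,j)+1$ and $D(i,m+2)\le D(i,m)+1$. We arrive at a pivot of $v_p$. If $p=q$, then $S[m..j)$ consists of closers, possibly followed by one opener. Hence $D(m,j)=D(m,j'')+1$ for some $j''\ge m$ with $j''\in\{j-1,j-2\}$ and $D(j'',j)=1$. This gives a peel to $(i,j'')$.
\end{proof}

\paragraph{Corners}
A position $i\in X_p$ is a \emph{dip} of a function $f$ on $X_p$ if $i\notin X_p^\circ$, or if $f(i')\ge f(i)$ for all $i'\in\{i-2,i+2\}\cap X_p^\circ$. Dips on $Y_q$ are defined symmetrically. Let $m$ be a pivot of $v_u$. Its \emph{left corners} in hill $p\le u$ are the dips $i\in X_p$ of $D(\cdot,m)$ with $D(i,m)\le k$. Its \emph{right corners} in hill $q>u$ are the dips $j\in Y_q$ of $D(m,\cdot)$ with $D(m,j)\le k$. Corners are always stored together with their values.

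\begin{fact}\label{fac:corners}
Every pivot $m$ has $\Oh(k)$ corners. If $i\in X_p$ and $D(i,m)\le k$, then $D(i,m)=D(i',m)+|i-i'|/2$ for some left corner $i'\equiv i\pmod2$, where $i'=i$ or $i,i'\in X_p^\circ$.
\end{fact}
\begin{proof}
By \eqref{eq:step}, all but $\Oh(1)$ left corners $i$ per hill satisfy $\Psi(i-2,m)>\Psi(i,m)$. By monotonicity, those of the same parity have distinct values $\Psi(i,m)+2H(m)$, and these lie in $[0,4k]$. For the second statement, walk from $i$ in steps of two towards smaller values until reaching a dip.
\end{proof}

\paragraph{Critical Cells and Frontier Cells}
The \emph{diagonal} of cell $(i,j)$ is $i+j$. For $\ell>0$ we say that $(i-\ell,j+\ell)$ lies \emph{outside} $(i,j)$. The \emph{depth} of a cell $(i,j)$ in box $(p,q)$ is $\min\{i-v_{p-1}-1,\ v_q-1-j\}$. The following definition describes the splits that we have to find.

\begin{defn}\label{def:critical}
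A cell $(i,j)$ of a box is \emph{critical} if $D(i,j)\le k$ and
\begin{enumerate}
\item[(C1)] $D(i,j)=D(i,m)+D(m,j)$ for some pivot $m$ of the box, called a \emph{witness},
\item[(C2)] $i$ is a dip of $D(\cdot,j)$ and $j$ is a dip of $D(i,\cdot)$, and
\item[(C3)] $D(i-\ell,j+\ell)\ge D(i,j)$ for all $\ell\ge0$ up to the depth of $(i,j)$.
\end{enumerate}
A \emph{seed} is a pair $(\xi,c)$ of a cell $\xi$ and an integer $c\ge D(\xi)$. A set of seeds is \emph{complete} for a box if it contains $(\xi,D(\xi))$ for every critical cell $\xi$ of the box.
\end{defn}

Note that (C1) and (C2) imply that $i$ and $j$ are corners of every witness.

\begin{defn}\label{def:frontier}
The two \emph{cores} of box $(p,q)$ are the rectangles $[a,\pi_p]\times[\pi_q,b]$ with $(a,b)=(v_{p-1},v_q)$ and with $(a,b)=(v_{p-1}+1,v_q-1)$. The \emph{rim} of a core consists of its cells with $i=a$ or $j=b$. A \emph{frontier cell} of a core is a cell that is not on the rim, has value at most $k$, and has a strictly smaller value than all cells of the core that lie outside it.
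\end{defn}

We can now state the three parts of the proof.

\begin{lem}\label{lem:box}
Given a complete set of $N$ seeds for box $(p,q)$, we can compute the right corners in hill $q$ of the pivots of $v_{p-1}$ and the left corners in hill $p$ of the pivots of $v_q$. This takes $\Oh(1+N+F)$ operations on balanced search trees, where $F$ is the number of frontier cells of the two cores.
\end{lem}

\begin{lem}\label{lem:frontier}
If $\ed(S)\le k$, then all cores together have $\tOh(k^{8/3})$ frontier cells.
\end{lem}

\begin{lem}\label{lem:seeds}
The boxes can be ordered so that a complete set of seeds for each box can be computed from the corners that Lemma~\ref{lem:box} returns for the earlier boxes. If $\ed(S)\le k$, this takes total time $\tOh(k^{3-\delta})$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}

After the preprocessing, we go through the boxes in the order of Lemma~\ref{lem:seeds} and apply Lemma~\ref{lem:box} to each of them. Position $n$ is a right corner of pivot $0$ if and only if $D(0,n)\le k$, and then its value is $\ed(S)$. Thus, the algorithm is correct on every input. If $\ed(S)\le k$, it takes time $\Oh(n)+\tOh(k^2+k^{8/3}+k^{3-\delta})$, and the last term dominates the previous two. If it exceeds this bound, we stop it and return $k+1$. \qed

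\section{Processing a Box}\label{sec:box}

In this section we prove Lemma~\ref{lem:box}. The main step is to compute the values on the rim of a core $R=[a,\pi_p]\times[\pi_q,b]$. A \emph{move} leads from a cell $\xi\in R$ to another cell $\xi+(\Delta,\Delta')\in R$, where $|\Delta|+|\Delta'|\le2$ and $(\Delta,\Delta')\ne(1,-1)$.

\begin{claim}\label{cla:moves}
(1) A move increases the value by at most one. (2) Rim cells whose diagonals differ by one or two are connected by moves in both directions. (3) Let $\eta\to\eta'$ be a move and let $\zeta\in R$ be equal to or outside $\eta$. Then some cell $\zeta'$ equal to or outside $\eta'$ can be reached from $\zeta$ by at most one move.
\end{claim}
\begin{proof}
Statement (1) follows from \eqref{eq:step} and Fact~\ref{fac:psi}.(3), and for the move $(-1,1)$ by pairing the two new symbols. For (2), note that the rim is a path on which each step increases one coordinate by one.

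For (3), let $\theta:=\zeta+(\eta'-\eta)$. If $\theta\in R$, we take $\zeta':=\theta$. Otherwise $\theta$ lies beyond the rim, and we let $\zeta'$ be the rim cell on the diagonal of $\eta'$. Let $d$ be the change of diagonal caused by the move. If $d=0$, then $\zeta'=\zeta$. If $d<0$, consider the consecutive points $\zeta+(\Delta,d-\Delta)$ with $d\le\Delta\le0$ on the diagonal of $\eta'$. One of them is $\theta$, and the one with $\Delta=0$ does not lie beyond the rim. Hence $\zeta'$ is one of them. The case $d>0$ is symmetric.
\end{proof}

\paragraph{Algorithm}
We keep a priority queue of pairs $(\xi,c)$, ordered by $c$, where ties are broken in favor of cells closer to the rim along their diagonal. To \emph{insert} $(\xi,c)$, we first slide $\xi$ outwards along matches as far as possible within $R$, using one longest common extension query. Then we add the pair to the queue if $c\le k$. We also keep a set of \emph{recorded} pairs $(d',c')$, which defines the function
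\begin{equation}\label{eq:cones}
\Lambda(d):=\min_{(d',c')}\big(c'+\lceil|d-d'|/2\rceil\big).
\end{equation}
A search tree storing subtree minima of $2c'-d'$ and $2c'+d'$ supports the evaluation of $\Lambda$.

Initially, we insert all seeds in $R$, as well as $((\pi_p,\pi_p),0)$ if $p=q$. Then we repeatedly extract the first pair $(\xi,c)$. Let $d$ be the diagonal of $\xi$.
\begin{enumerate}
\item If $\xi$ is on the rim, we record $(d,c)$.
\item Otherwise, if $\Lambda(d)\le c$, or if $\xi$ or a cell outside $\xi$ has been expanded, we discard the pair.
\item Otherwise, we \emph{expand} $\xi$, i.e., we insert $(\xi',c+1)$ for every move $\xi\to\xi'$.
\end{enumerate}

\paragraph{Correctness}
By Claim~\ref{cla:moves}, every pair in the queue is a seed, and $\Lambda(d)$ is at least the value of the rim cell on diagonal $d$. We call the extraction of all pairs with second component $c$ \emph{round} $c$.

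\begin{claim}\label{cla:rounds}
Let $c\le k$ and let $\xi$ be the outermost cell of value at most $c$ on some diagonal $d$ of $R$. After round $c$, if $\xi$ is on the rim then $\Lambda(d)\le c$, and otherwise $\xi$ has been expanded in round $D(\xi)$. Moreover, only frontier cells are expanded, each of them once.
\end{claim}
\begin{proof}
We use induction on $c$ and may assume $D(\xi)=c$. Let $\eta$ be the innermost cell on diagonal $d$ such that all steps from $\eta$ to $\xi$ are matches and all cells from $\eta$ to $\xi$ have value $c$. Inserting any of these cells slides it exactly to $\xi$.

Suppose that a move leads to $\eta$ from a cell of value $c-1$. Let $\zeta$ be the outermost cell of value at most $c-1$ on the diagonal of that cell. If $\zeta$ is on the rim, then by induction $\Lambda(d)\le c$ holds before round $c$, and thus $\xi$ is on the rim. Otherwise $\zeta$ has been expanded. The cell $\zeta'$ from Claim~\ref{cla:moves}.(3) has value at most $c$, so it lies between $\eta$ and $\xi$. Hence $(\xi,c)$ is in the queue.

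If there is no such move, then Lemma~\ref{lem:rec} yields no peel for $\eta$, since a peel of cost 0 contradicts the choice of $\eta$. Thus, $\eta=(\pi_p,\pi_p)$ or $\eta$ satisfies (C1). In the latter case it also satisfies (C2), as no move leads to it from a smaller value, and (C3), by the choice of $\xi$ and $\eta$. In both cases $(\eta,c)$ was inserted initially, so $(\xi,c)$ is in the queue.

If $\xi$ is not on the rim, then all cells outside it have values larger than $c$, so $(\xi,c)$ is not discarded. Finally, by the tie-breaking rule, every cell further inside on diagonal $d$ that is extracted in round $c$ is discarded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
We run the algorithm on both cores. By Claim~\ref{cla:rounds}, this takes $\Oh(1+N+F)$ operations and yields all values up to $k$ on the two rims. For a function of the form \eqref{eq:cones}, every dip lies within constant distance of a recorded pair or of an end of the range. Hence we can list the corners by testing $\Oh(1+N+F)$ candidates.

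It remains to treat the row $v-1$, where $v:=v_{p-1}$, and the column $v_q+1$. Let $j\in[\pi_q,v_q]$. Since $S[v-1]$ is a closer, Lemma~\ref{lem:rec} shows that $D(v-1,j)$ is given by a split or is one more than the value of one of the cells $(v,j)$, $(v,j-1)$, $(v-1,j-1)$, $(v-1,j-2)$ of the box. (The peel to $(v+1,j)$ costs 2, so it is no better than the peel to $(v,j)$.) We record $(j,c)$ for every seed $((v-1,j),c)$ with $j\le v_q$. For every right corner $j\in[\pi_q,v_q]$ of $v$, of value $c$, we also record $(j,c+1)$ and, if $j<v_q$, the pair $(j+1,c+1)$. The resulting function \eqref{eq:cones} is an upper bound on $D(v-1,\cdot)$. It is exact for values up to $k$, by induction on the value: a cell without a smaller value within distance 2 in its row either is critical or is obtained from row $v$, and row $v$ is described by its corners. The column $v_q+1$ is symmetric. The last cell $(v-1,v_q+1)$ is critical or is obtained by one of five peels.
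\end{proof}

\section{Counting Frontier Cells}\label{sec:frontier}

In this section we assume $\ed(S)\le k$ and prove Lemma~\ref{lem:frontier}. None of the objects defined here is computed by the algorithm.

\subsection{Marks, Mountains, and Paths}\label{sec:paths}

Fix an optimal alignment of $S$ and \emph{mark} the at most $2k$ symbols that are not in matches. By Fact~\ref{fac:psi}.(1), we can prepend $2k+1$ marked openers and append $\Oh(k)$ marked closers so that the height is equal at the two ends and larger everywhere in between. This does not affect any $D(i,j)$.

For an opener $S[x]$, let $y>x$ be the first position with $H(y)=H(x)$. We call $[x,y]$ a \emph{mountain}, with opener $S[x]$ and closer $S[y-1]$. Its \emph{weight} is the number of marks plus the number of peaks in it, so it is at least~1. The mountains form a tree under inclusion, with one leaf per peak. We decompose this tree into \emph{paths} by connecting each inner node to a child of maximal weight~\cite{ST}. A symbol \emph{belongs} to a path if it is the opener or closer of one of its nodes. Note that a path has at most one opener and one closer at each height.

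Let $[x_P,y_P]$ be the largest mountain of path $P$ and let $W_P$ be its weight. There are $\Oh(k)$ paths. The weight at least doubles from the top of a path to its parent, so each symbol lies in $\Oh(\log k)$ of the mountains $[x_P,y_P]$. Hence
\begin{equation}\label{eq:weights}
\sum_P W_P=\tOh(k).
\end{equation}

\begin{fact}\label{fac:mountain}
(1) If $S[i..j)$ contains $w$ marks, then $\Psi(i,j)+2\min_{[i,j]}H\le4w+2$.

(2) If $[x,y]$ is a mountain of weight $W$, then $D(x,y)\le2W$. Moreover, for all $i\in[x,y]$ and $j\ge y$ we have $-3\le\Psi(i,j)-\Psi(y,j)\le4W+3$. In particular, $\Psi(\cdot,j)$ varies by at most $10W$ on $[x,y]$.
\end{fact}
\begin{proof}
(1) Let $\mu:=\min_{[i,j]}H$. Deleting the marked symbols leaves a substring of a Dyck word. By removing adjacent matches, it reduces to at most $H(i)-\mu+w$ closers followed by at most $H(j)-\mu+w$ openers. A run of $t$ closers or $t$ openers can be aligned at cost $\lceil t/2\rceil$.

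(2) The first bound follows from (1). Fact~\ref{fac:psi}.(2) gives $\Psi(y,j)-3\le\Psi(i,j)\le\Psi(x,j)+3$, and splitting at $y$ gives $\Psi(x,j)\le\Psi(y,j)+2D(x,y)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frontier}}

Fix one of the two kinds of cores. Let $\lambda:=\lceil k^{2/3}\rceil$ and $\ell:=10\lambda$. For a frontier cell $(i,j)$ we have $D(i-1,j+1)>D(i,j)$. If $(i,j+2)$ is in the core, then a move leads from it to $(i-1,j+1)$, so $D(i,j+2)\ge D(i,j)$. Together with the symmetric argument we obtain
\begin{equation}\label{eq:frontier}
\Psi(i,j+2)>\Psi(i,j)\qquad\text{and}\qquad\Psi(i-2,j)>\Psi(i,j),
\end{equation}
whenever these cells are in the core. As in Fact~\ref{fac:corners}, it follows that every row and every column of the table contains $\Oh(k)$ frontier cells.

Hence there are $\Oh(k^2\lambda)$ frontier cells for which $i$ or $j$ is within distance $\ell+1$ of a valley or of some $x_P$ or $y_P$. We ignore them from now on. For any remaining frontier cell, $(i-\ell,j+\ell)$ is in the core, all symbols of $S[i-\ell..i)$ belong to one path $P$, and all symbols of $S[j..j+\ell)$ belong to one path $P'$.

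\begin{claim}\label{cla:distinct}
There are $\tOh(k^2+k^4/\lambda^2)$ remaining frontier cells with $P\ne P'$.
\end{claim}
\begin{proof}
First consider the cells with $j\ge y_P$ and $W_P\le\lambda$. Fix $P$ and write $y=y_P$. Since $(i,j)$ is a frontier cell, $\Psi(i-\ell,j+\ell)\ge\Psi(i,j)+2\ell$. Facts~\ref{fac:mountain}.(2) and~\ref{fac:psi}.(1) yield
\[
\Psi(y,j+\ell)\ge\Psi(y,j)+\ell\qquad\text{and}\qquad 0\le\Psi(y,j)+2H(y)\le4k+3.
\]
By monotonicity, these conditions hold for $\Oh(k/\ell)$ positions $j$ of equal parity and pairwise distance at least $\ell$, and thus for $\Oh(k)$ positions $j$ in total. For each such $j$, \eqref{eq:frontier} and Fact~\ref{fac:mountain}.(2) leave $\Oh(W_P)$ choices for $i$. By \eqref{eq:weights} we count $\tOh(k^2)$ cells. The cells with $i\le x_{P'}$ and $W_{P'}\le\lambda$ are symmetric.

The largest mountains of $P$ and $P'$ are disjoint or nested. If they are disjoint, then both $j\ge y_P$ and $i\le x_{P'}$ hold. If they are nested, then the inequality for the inner one holds, and the inner one has at most the weight of the outer one. Hence all other cells have $W_P,W_{P'}>\lambda$. By \eqref{eq:weights} there are $\tOh(k^2/\lambda^2)$ such pairs of paths. If, say, $j\ge y_P$, then $H(i)$ and $H(j)$ are within $4k$ of $H(y_P)$ by Fact~\ref{fac:psi}.(1). This leaves $\Oh(k^2)$ cells for each pair.
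\end{proof}

\begin{claim}\label{cla:same}
There are $\tOh(k^2\lambda+k^3/\lambda)$ remaining frontier cells with $P=P'$.
\end{claim}
\begin{proof}
Fix $P$. A \emph{side mountain} is a child of a node of $P$ that is not itself on $P$, and its \emph{base} is the height at its ends. The side mountains have total weight at most $W_P$. We greedily choose at most $W_P/\lambda$ heights as \emph{cuts}, so that in each of the resulting open intervals of heights, called \emph{sections}, the side mountains based there have total weight at most $\lambda$. Since $|H(i)-H(j)|\le2k$, there are $\Oh(k^2W_P/\lambda)$ frontier cells for which $H(i)$ is within $10k$ of a cut.

We group the other cells by the section of $H(i)$ and by the difference $H(i)-H(j)$. Let $\xi_1,\xi_2,\dots$ be the cells of one group, by decreasing height. The minimal height between $i$ and $j$ is attained at $i$ or $j$. Thus, by Facts~\ref{fac:psi}.(1) and~\ref{fac:mountain}.(1), all values $D(\xi_t)$ lie in an interval of length $\Oh(W_P)$. If $\xi_t$ and $\xi_{t+1}$ are in the same core, then $D(\xi_{t+1})>D(\xi_t)$. Otherwise one of the endpoints has passed a side mountain of the section, and we show that
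\begin{equation}\label{eq:drop}
D(\xi_{t+1})\ge D(\xi_t)-4\lambda .
\end{equation}

Remove all side mountains of the section from $S$. By Facts~\ref{fac:cancel} and~\ref{fac:mountain}.(2), this changes the distances of the substrings of $\xi_t$ and $\xi_{t+1}$ by at most $2\lambda$ each, so both are at most $3k$. Now the first substring arises from the second by repeatedly removing a leading opener $a$ and a trailing closer $b$. It suffices to show that such a step does not increase a distance that is at most $3k$. Consider an optimal alignment. The statement is clear if $a$ and $b$ are paired with each other or if neither is in a match. Otherwise, say $a$ is matched to a closer $a'\ne b$. By Fact~\ref{fac:psi}.(1), $a'$ ends at most $6k$ above the start of $a$. All side mountains that remain in the substring are based higher than that, so only closers follow $a'$. If $b$ is unpaired, we leave $a'$ unpaired. Otherwise $b$ is paired with one of these closers at cost 1, and we pair $a'$ with that closer instead. The case that $b$ is in a match is symmetric. This proves \eqref{eq:drop}.

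Hence a group has $\Oh(W_P+\lambda h)$ cells, where $h$ is the number of side mountains of its section. Summing over all sections and $\Oh(k)$ differences gives $\Oh(kW_P^2/\lambda+k\lambda W_P)$ cells. The claim follows from $W_P=\Oh(k)$ and \eqref{eq:weights}.
\end{proof}

By our choice of $\lambda$, all counts are $\tOh(k^{8/3})$. This finishes the proof of Lemma~\ref{lem:frontier}.

\section{Finding the Critical Cells}\label{sec:seeds}

In this section we prove Lemma~\ref{lem:seeds}. Set $\tau:=k^\delta$. Let $L$ be the least power of two with $L\ge\tau^{2/\gamma}$, and let $\sigma$ be the largest power of two with $\sigma\le k/(\tau^3L)$. Since $\delta=\gamma^2/(4+3\gamma)$ and $\gamma\le2/5$, we have
\begin{equation}\label{eq:param}
\tau^2\le L^\gamma,\qquad \tau^3L^2=\Oh(k^\gamma),\qquad \tau^{13}L^3=\Oh(k),\qquad 2\le\tau\le L\le\sigma .
\end{equation}
We show that each step takes total time $\tOh(k^3/\tau)$.

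We group the hills into $\Oh(\tau)$ \emph{blocks} of at most $r:=\lceil k/\tau\rceil$ consecutive hills. We process the pairs of blocks $I\le J$ by increasing distance, and for each pair the boxes $(p,q)\in I\times J$ by increasing $q-p$. When we reach a box, the corners of its pivots in hills $p$ and $q$ are known. A pivot of $v_u$ is \emph{far} for $(I,J)$ if $\max I\le u<\min J$, and the other pivots of the box are \emph{near}. For a far pivot, all corners in $I$ and $J$ are known before we start with $(I,J)$.

\subsection{Near Pivots}

For each box $(p,q)$ and each of its $\Oh(r)$ near pivots $m$, we take all left corners $i$ in hill $p$ and all right corners $j$ in hill $q$, and create the seed $((i,j),D(i,m)+D(m,j))$. This covers all critical cells with a near witness.

\begin{claim}\label{cla:near}
Assume $\ed(S)\le k$. Let $m$ be a pivot of $v_u$, let $I$ be the block of hill $u$, and let $w$ be the number of marks in $I$. Then $m$ has $\Oh(w+r)$ left corners in $I$.
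\end{claim}
\begin{proof}
Let $\mu(i):=\min_{[i,m]}H$ and $E(i):=\Psi(i,m)+2\mu(i)\ge0$. We walk from $m$ or $m-1$ to the start of $I$ in steps of two. Call a step \emph{level}, \emph{mixed}, or \emph{descending} if $\mu$ drops by 0, 1, or 2, respectively. By Fact~\ref{fac:psi}.(2), $E$ does not decrease in level steps and does not increase in descending steps. There are $\Oh(r)$ mixed steps, each changing $E$ by at most 2, and $\Oh(r)$ maximal runs of level steps.

Consider such a run, from $i_2$ down to $i_1$, and let $w'$ be the number of marks in it. We have $H(i_2)\le\mu(i_2)+1\le\min_{[i_1,i_2]}H+1$. By \eqref{eq:split} and Fact~\ref{fac:mountain}.(1), the run increases $E$ by at most $\Psi(i_1,i_2)+2H(i_2)\le4w'+4$. Since $E$ starts at $\Oh(1)$ and is non-negative, it changes in $\Oh(w+r)$ steps.

Let $i$ be a corner with $i\pm2\in X_p^\circ$. By \eqref{eq:step}, the step to $i$ increases $\Psi$ by at most 2 and the step from $i$ increases $\Psi$ by at least 2. Thus, $E$ changes if the former is descending or the latter is level. One of these holds for all but $\Oh(1)$ positions of each opening slope.
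\end{proof}

If a pivot of $v_u$ is near for box $(p,q)$, then hills $p$ and $u$, or hills $u+1$ and $q$, are in the same block. By Claim~\ref{cla:near}, all pivots together have $\Oh(rk)$ corners in such hills. Each is combined with $\Oh(k)$ corners on the other side. Hence the near pivots take total time $\tOh(rk^2)=\tOh(k^3/\tau)$.

\paragraph{Envelopes}
From now on we only consider far pivots $m$ of a pair $(I,J)$. We know $\Psi(i,m)$ only if $D(i,m)\le k$, so we extend it by
\[
\varphi_m(i):=\min\big\{\Psi(i',m)+2\max\{0,i'-i\}\ \big|\ i'\equiv i\ (\mathrm{mod}\ 2)\text{ is a left corner of $m$ in $I$}\big\}.
\]
Facts~\ref{fac:psi}.(2) and~\ref{fac:corners} give the following properties.
\begin{enumerate}
\item[(E1)] $\varphi_m(i)\ge\Psi(i,m)$, with equality if $i\in X_p$ for some $p\in I$ and $D(i,m)\le k$.
\item[(E2)] $0\le\varphi_m(i-2)-\varphi_m(i)\le4$, unless both values are infinite.
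\end{enumerate}
We define $\psi_m(j)\ge\Psi(m,j)$ symmetrically from the right corners in $J$. After sorting the corners and computing prefix and suffix minima, both functions can be evaluated by binary search. This preparation takes total time $\tOh(\tau k^2)$.

\subsection{Shallow Cells}\label{sec:shallow}

We next find the critical cells of depth less than $L$. Call $i\in X_p$ an \emph{anchor} if $i\le v_{p-1}+L$, and define anchors in $Y_q$ symmetrically. Every cell of depth less than $L$ has an anchor as one of its coordinates. We describe the computation for the $\Oh(rL)$ anchors $i$ in $I$; we also perform the symmetric one. With $K:=5k$ let
\begin{align*}
A(i,m)&:=\min\{K,\ \varphi_m(i)+2H(i)\},\\
B(m,j)&:=\min\big(\{K\}\cup\{\Psi(m,j')+2H(m)\mid j'\ge j,\ j'\equiv j\ (\mathrm{mod}\ 2)\text{ is a right corner of $m$ in $J$}\}\big),\\
\Gamma_i(j)&:=\min\big\{K,\ \min_m(A(i,m)+B(m,j))\big\}.
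\end{align*}
All these numbers lie in $[0,K]$, and $B(m,\cdot)$ and $\Gamma_i$ are non-decreasing on each parity class. In particular, $\Gamma_i$ is described by its $\Oh(k)$ steps. By \eqref{eq:split} and monotonicity, every cell $(i,j)$ satisfies
\begin{equation}\label{eq:gamma}
\Gamma_i(j)\ge\min\{K,\ \Psi(i,j)+2H(i)\}.
\end{equation}

\begin{claim}\label{cla:anchors}
The functions $\Gamma_i$, for all pairs of blocks and all anchors, can be computed in total time $\tOh(k^3/\tau)$.
\end{claim}
\begin{proof}
Fix $(I,J)$ and a parity of $j$, and let $g:=\tau^2L$. Sort the $Z$ pairs $(m,j')$ of a far pivot and one of its right corners in $J$ of this parity by $j'$. Call the position of every $\lceil k/g\rceil$-th pair, and that of the last pair, a \emph{sample}. We compute $\Gamma_i(j)$ and $\Gamma_i(j+2)$ for all anchors $i$ and samples $j$. This is a min-plus product of dimensions $\Oh(rL)$, $\Oh(k)$, and $\Oh(Zg/k+1)$. It splits into $\Oh((L/\tau)(Zg/k^2+1))$ instances of Theorem~\ref{thm:minplus} of size $\Theta(k)$.

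Let $j_1<j_2$ be consecutive samples. If $\Gamma_i(j_1+2)=\Gamma_i(j_2)$, then $\Gamma_i$ is constant in between. Otherwise, for $j_1<j\le j_2$ the value $\Gamma_i(j)$ is the minimum of $\Gamma_i(j_2)$ and of $A(i,m)+B(m,j')$ over all pairs $(m,j')$ with $j\le j'<j_2$. We find all steps in this range by scanning these $\Oh(k/g)$ pairs from right to left. This happens at most $K$ times per anchor. We also scan the range before the first sample, and behind the last sample $\Gamma_i$ equals $K$.

By Fact~\ref{fac:corners}, the numbers $Z$ sum to $\Oh(\tau k^2)$ over all pairs of blocks. Hence the products take time $\Oh(Lg\,k^{3-\gamma})=\Oh(\tau^2L^2k^{3-\gamma})$, and the scans take time $\tOh(\tau^2\cdot rL\cdot k\cdot k/g)$. By \eqref{eq:param}, both are $\tOh(k^3/\tau)$.
\end{proof}

For each anchor $i$ and each $j\in Y_q$ with $q\in J$ and $\Gamma_i(j)<K$, we create a seed if $\Gamma_i(j+2)>\Gamma_i(j)$ or $j\ge v_q-2$. Its value is the bound on $D(i,j)$ given by \eqref{eq:gamma}. These are $\Oh(\tau Lk^2)$ seeds in total. Now let $(i,j)$ be critical with a far witness. Since $i$ and $j$ are corners of the witness, we have $\Gamma_i(j)=\Psi(i,j)+2H(i)\le4k$. If $j<v_q-2$, then (C2) gives $\Psi(i,j+2)>\Psi(i,j)$, and thus $\Gamma_i(j+2)>\Gamma_i(j)$. Hence the cell is seeded with its exact value.

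\subsection{Deep Cells}

It remains to find the critical cells of depth at least $L$ that have a far witness. A \emph{scale} is a power of two $s\in[L,\sigma]$. We perform the following for each of the $\Oh(\log k)$ scales.

For $p\in I$ and an \emph{index} $t\ge1$, the positions $i\in X_p^\circ$ with $ts\le i-v_{p-1}-1<(t+1)s$ form two \emph{tiles}, one for each parity. The \emph{rise} of a left corner $i$ of $m$ that lies in a tile is $\varphi_m(i-s)-\varphi_m(i)\in[0,2s]$. The corner is \emph{steep} if its rise exceeds $2s-s/\tau$. Tiles and rises in $J$ are defined symmetrically.

\begin{claim}\label{cla:cases}
Let $(i,j)$ be a critical cell of depth at least $s$ with far witness $m$. Then $i$ or $j$ is steep, or both have rise at least $s/\tau$ and one has rise at least $s$.
\end{claim}
\begin{proof}
By \eqref{eq:split}, (C3), (C1), and (E1) we have
\[
\varphi_m(i-s)+\psi_m(j+s)+2H(m)\ \ge\ \Psi(i-s,j+s)\ \ge\ \Psi(i,j)+2s\ =\ \varphi_m(i)+\psi_m(j)+2H(m)+2s .
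\]
Thus, the two rises sum to at least $2s$.
\end{proof}

\begin{claim}\label{cla:rises}
Fix a pivot $m$, a scale $s$, and $\theta>0$. Over all blocks, $\Oh(k/\theta)$ tiles contain a corner of $m$ with rise at least $\theta$, and $m$ has $\Oh(k/\tau)$ steep corners.
\end{claim}
\begin{proof}
Consider the left corners of one parity. Let $\Delta_I$ be the difference of the largest and smallest value of $\Psi(\cdot,m)$ on these corners in block $I$. By monotonicity, $\sum_I\Delta_I\le4k$. Choose one corner $i$ of rise at least $\theta$ from each tile that has one. Each position lies in $\Oh(1)$ of the intervals $[i-s,i]$. On the intervals of block $I$, the function $\varphi_m$ varies by at most $\Delta_I+2s$ on this parity class, by (E1) and (E2). Hence there are $\Oh((k+\tau s)/\theta)=\Oh(k/\theta)$ such tiles.

In particular, $\Oh(k/s)$ tiles contain a steep corner. Let $i_0$ be the largest steep corner in a tile. Every smaller corner $i$ in this tile satisfies $D(i+2,m)\ge D(i,m)$, so $\varphi_m(i)-\varphi_m(i+2)\le2$ by \eqref{eq:step} and (E1). The rise of $i_0$ is the sum of $s/2$ increments, each at most 4, and it exceeds $2s-s/\tau$. Thus, there are at most $s/(2\tau)$ such corners $i$. The second statement follows since $s\ge\tau$.
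\end{proof}

\paragraph{Steep Corners}
For each far pivot $m$, we combine each steep corner in $I$ with all corners in $J$, and vice versa, and create the seeds $((i,j),D(i,m)+D(m,j))$. By Claim~\ref{cla:rises} and Fact~\ref{fac:corners}, this takes total time $\tOh(k^3/\tau)$.

\paragraph{Pairs of Tiles}
We list all triples $(m,T,T')$ of a far pivot $m$, a tile $T$ in $I$, and a tile $T'$ in $J$ such that both tiles contain a corner of $m$ with rise at least $s/\tau$, and one of them contains a corner of $m$ with rise at least $s$. By Claim~\ref{cla:rises}, over all pairs of blocks there are
\begin{equation}\label{eq:triples}
\Oh(k^3\tau/s^2)=\Oh(k^3/\tau)
\end{equation}
such triples. We group them by $(T,T')$. A matrix product saves time only if a pair of tiles comes with many pivots, so we have to bound the number of pairs.

At scale $\sigma$ we \emph{keep} all listed pairs. At scale $s<\sigma$ we keep a listed pair $(T,T')$ only if the following condition or its symmetric version holds: $T$ has index 1, and
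\begin{equation}\label{eq:keep}
\Gamma_a(\max T'+2s)-\Gamma_a(\min T')\ge s/\tau ,
\end{equation}
where $p$ is the hill of $T$ and $a\in\{v_{p-1}+1,v_{p-1}+2\}$ is the anchor with the parity of $T$. For each kept pair and all $(i,j)\in T\times T'$ we compute
\begin{equation}\label{eq:tile}
\min_m\big(\varphi_m(i)+\psi_m(j)+2H(m)\big),
\end{equation}
where $m$ ranges over the pivots listed with $(T,T')$. This is an upper bound on $\Psi(i,j)$, and we create the corresponding seed.

\begin{claim}\label{cla:complete}
Every critical cell $(i,j)$ of depth at least $L$ with a far witness $m$ is seeded with its exact value.
\end{claim}
\begin{proof}
Let $s$ be the largest scale not exceeding the depth, and let $T\ni i$ and $T'\ni j$ be the tiles at this scale. If $i$ or $j$ is steep, we are done. Otherwise $(m,T,T')$ is listed, by Claim~\ref{cla:cases}, and it suffices to show that $(T,T')$ is kept.

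This is clear for $s=\sigma$. For $s<\sigma$ the depth is less than $2s$, and by symmetry we assume that it equals $i-v_{p-1}-1$. Then $T$ has index~1. The number $\ell:=i-a$ is even, at least $s$, and at most the depth. Since $i$ is not steep, (E2) gives $\varphi_m(a)\le\Psi(i,m)+2\ell-s/\tau$. Using $H(a)=H(i)-\ell$ and that $j$ is a corner of $m$, we obtain
\[
\Gamma_a(j)\le\Psi(i,j)+2H(i)-s/\tau .
\]
On the other hand, (C3) gives $\Psi(a,j+\ell)+2H(a)\ge\Psi(i,j)+2H(i)$. The right-hand side is less than $K$, so \eqref{eq:gamma} yields $\Gamma_a(j+\ell)\ge\Psi(i,j)+2H(i)$. As $\Gamma_a$ is non-decreasing, \eqref{eq:keep} follows.
\end{proof}

\begin{claim}\label{cla:area}
If $\ed(S)\le k$, then at each scale $s$ we keep $\tOh(k^3/(\tau Ls^2))$ pairs of tiles in total.
\end{claim}
\begin{proof}
Let $s<\sigma$. There are $\Oh(k)$ tiles $T$ of index 1 and $\Oh(\tau)$ blocks $J$. Each position lies in $\Oh(1)$ of the intervals $[\min T',\max T'+2s]$, and $\Gamma_a$ takes values in $[0,K]$. Hence \eqref{eq:keep} holds for $\Oh(k\tau/s)$ tiles $T'$. We keep $\Oh(k^2\tau^2/s)$ pairs, which is within the bound since $s\le k/(\tau^3L)$.

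For $s=\sigma$ we use the paths of Section~\ref{sec:paths}. Let $\lambda:=\sigma/(40\tau)$. Call a path $P$ \emph{prominent} if $W_P>\lambda$ or if $S[x_P..y_P)$ contains a symbol adjacent to a valley between two blocks. There are $\tOh(k/\lambda+\tau)=\tOh(k/\lambda)$ prominent paths, and all paths above a prominent path are prominent.

Fix $(I,J)$ and let $h$ be the least height of a far pivot. Consider a listed triple $(m,T,T')$, with corners $i\in T$ and $j\in T'$ of rise at least $\sigma/\tau$. All far pivots lie in $[i,j]$, and $D(i,m),D(m,j)\le k$. By Fact~\ref{fac:psi}.(1), $H(m)\le h+2k$, so $H(i)$ and $H(j)$ are within $4k$ of $h$.

The openers in $S[i-\sigma..i)$ that belong to prominent paths form a prefix, say of length $t$. Let $i'\in\{i-\sigma+t,\ i-\sigma+t+1\}$ have the parity of $i$. We show that $\varphi_m(i')-\varphi_m(i)\le20\lambda$. If $i-i'\le10\lambda$, this follows from (E2). Otherwise $i'$ and $i$ lie in the largest mountain of a path that is not prominent. This mountain has weight at most $\lambda$ and ends no later than $m$, so $\Psi(i',m)\le\Psi(i,m)+10\lambda$ by Fact~\ref{fac:mountain}.(2). Since $H(i')<H(i)-10\lambda$, we get $D(i',m)\le D(i,m)\le k$, and the bound follows from (E1).

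Thus, $\sigma/\tau\le20\lambda+2(t+1)$, which means $t=\Omega(\sigma/\tau)$. The prominent paths have $\tOh(k^2/\lambda)$ openers whose height is within $\Oh(k)$ of $h$, and each of them is counted in this way for $\Oh(1)$ tiles. Hence $\tOh(k^2\tau^2/\sigma^2)$ tiles $T$ occur in listed triples, and the same holds for $T'$. Over all pairs of blocks we keep
\[
\tOh\big(\tau^2\cdot k^4\tau^4/\sigma^4\big)=\tOh\big(k^2\tau^{12}L^2/\sigma^2\big)
\]
pairs. By \eqref{eq:param}, this is $\tOh(k^3/(\tau L\sigma^2))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
We have covered the critical cells with a near witness, the shallow ones, and the deep ones, so the seeds are complete. It remains to evaluate \eqref{eq:tile}.

Consider a kept pair with $\rho$ pivots. We cut both tiles into runs of at most $L$ positions and the pivots into groups of at most $L$. This gives $\Oh((s/L)^2(\rho/L+1))$ min-plus products of size $L$. In such a product, let $j_0$ be the first column. As right matrix we use $\psi_m(j)-\psi_m(j_0)$, which by (E2) has non-decreasing rows and entries in $[0,4L]$. As left matrix we use $\varphi_m(i)+2H(m)+\psi_m(j_0)$. From each row of the left matrix we subtract its minimum, and then we replace all entries above $4L$ by $4L+1$. Such entries do not attain the minimum before or after this replacement. Now Theorem~\ref{thm:minplus} applies, and the pair takes time $\tOh(s^2\rho/L^\gamma+s^2L)$.

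By \eqref{eq:triples} and Claim~\ref{cla:area}, the total over all kept pairs is $\tOh(k^3\tau/L^\gamma+k^3/\tau)$. By \eqref{eq:param}, this is $\tOh(k^3/\tau)=\tOh(k^{3-\delta})$.
\end{proof}

\section{Deletions Only}\label{sec:del}

Let $\mathrm{del}(S)$ be the least number of deletions that turn $S$ into a Dyck word. Corollary~\ref{cor:del} follows from Theorem~\ref{thm:main} and the following reduction.

\begin{lem}
Let $S'$ be obtained from $S$ by writing each symbol twice. Then $\ed(S')=\mathrm{del}(S)$.
\end{lem}
\begin{proof}
Given a solution for $S$, we double each match and pair the two copies of each deleted symbol with each other at cost~1. This shows $\ed(S')\le\mathrm{del}(S)$.

Conversely, an alignment of $S'$ of cost $c$ has at least $|S|-c$ matches. They define a bipartite multigraph of maximum degree 2 between the openers and the closers of $S$. Its edges can be partitioned into two matchings, and both are non-crossing. The larger one covers at least $|S|-c$ symbols, so $\mathrm{del}(S)\le c$.
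\end{proof}

\section{Conclusion}

We showed that the bounded Dyck edit distance can be computed in time linear in the length of the string and strongly subcubic in the distance. Thus, the cubic barrier for combinatorial algorithms does not extend to general algorithms.

We did not optimize the exponent, and it is considerably larger than the exponent $(3+\omega)/2$ of the unbounded problem. It remains open whether time $\Oh(n)+k^{(3+\omega)/2+o(1)}$ is possible. It would also be interesting to extend the result to weighted edit operations, where our proof of monotonicity does not apply.

\end{document}
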